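# Relative accuracy of the Wishart approximation for the extreme eigenvalues in non-Gaussian sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests based on the extreme eigenvalues of a sample covariance matrix are usually calibrated by a white Wishart matrix. We determine the *relative* error of the resulting $p$-values when the $n\times p$ data matrix has independent sub-Gaussian entries and $n$ is comparable to $p$. At $s$ Tracy–Widom units beyond the edge, the ratio of the true tail probability to the Wishart one is $1+O(n^{-1/3}(1+\sqrt s))$, uniformly for $0\le s\le cn^{2/3}$. Thus all $p$-values of size $e^{-o(n)}$ are universal.

At the large deviation scale, the ratio is asymptotic to an explicit function of the fourth cumulant. For random signs and uniform variables, this gives the exact asymptotics of the upper tail of the largest eigenvalue at every distance of order $n$ from the edge. Parallel results hold for the smallest eigenvalue. The proofs use no local law.

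## 1. Introduction

Roy's largest root test [26] and its relatives reject a null hypothesis when an extreme sample eigenvalue is too far out. The reported $p$-value is computed as if the data were Gaussian. In applications such as population genetics [24], the data are far from Gaussian and the reported values are often very small. How far can they be trusted?

Let $X$ be an $n\times p$ matrix with independent standardized entries, and let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $X^TX$. When $n$ and $p$ grow proportionally, the extreme eigenvalues lie near $\mu_\pm=(\sqrt n\pm\sqrt p)^2$ and fluctuate on the scale $n^{1/3}$.

For Gaussian entries, the picture is nearly complete. Johnstone [20] showed that the rescaled $\lambda_1$ converges to the Tracy–Widom law $F_1$. Ma [23], following El Karoui's work on complex data [14], found constants for which the error is $O(n^{-2/3})$ and treated $\lambda_p$ as well. Bornemann [7] obtained further terms. The exact distribution can be computed [10], and sharp tail approximations are available [19].

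For other entries, the limit is the same [29, 16, 25]. Wang [33] proved a rate of nearly $n^{-2/9}$, which Schnelli and Xu [28] improved to $n^{-1/3+\epsilon}$. These are bounds on an additive error, so they carry no information on $p$-values smaller than that error.

Further in the tail, the known results concern orders of magnitude or exponents. Feldheim and Sodin [16] proved upper bounds of the form $Ce^{-cs^{3/2}}$ for symmetric entries. For Wigner matrices, Erdős and Xu [15] obtained precise small deviation estimates for $s$ up to a power of $\log n$. Guionnet and Husson [17] proved that for sharply sub-Gaussian entries, such as random signs, $\lambda_1$ has the Gaussian large deviation rate function. This identifies the tail up to a factor $e^{o(n)}$. For general sub-Gaussian Wigner matrices, the rate function is universal near the edge but not far from it [1, 11].

For sums of independent variables, the corresponding questions are answered by the theorems of Cramér [12] and of Bahadur and Rao [2], which give tail probabilities up to a factor $1+o(1)$. In this paper, we prove analogues of both for the extreme eigenvalues. Theorem 1 bounds the relative error of the Wishart approximation all the way to exponentially small probabilities. Theorem 2 identifies the limiting ratio once it departs from one, and Theorem 3 covers the smallest eigenvalue. To our knowledge, these are the first exact large deviation asymptotics for an extreme eigenvalue of a matrix with general independent entries.

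The main difficulty is that a comparison argument must run conditionally on an exponentially rare event, where the usual resolvent estimates are unavailable. We replace the eigenvalue by a smooth proxy, the barrier of Batson, Spielman and Srivastava [5]. Its behavior under random rank one updates was used by Srivastava and Vershynin [30] and by Chafaï and Tikhomirov [8] to locate the edges. Our observation is that one such update controls all derivatives of the proxy, and that the control survives exponential tilting. A Lindeberg-type comparison, in the tradition of [9, 22, 32], then closes with a multiplicative error.

Section 2 states the theorems and discusses their use. Section 3 contains the proofs for the largest eigenvalue, and Section 4 supplies the one step that differs for the smallest. Section 5 proves the Gaussian estimates that Section 3 takes for granted. A bound needed only for Theorem 2(b) is in the Appendix.

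## 2. Main results and their applications

### 2.1. Main theorems

We assume that the entries of $X$ are real and independent, and that for fixed $K\ge1$ and $\gamma>1$,
$$
EX_{ij}=0,\qquad EX_{ij}^2=1,\qquad Ee^{tX_{ij}}\le e^{K^2t^2/2}\quad(t\in\mathbb R),\qquad p<n\le\gamma p. \tag{1}
$$
The entries may be discrete, skewed and differently distributed. The case $n<p$ follows by transposition. Let $\kappa_4$ be the average of $EX_{ij}^4-3$ over all entries.

Write $q_+(x)$ and $q_-(x)$ for $P(\lambda_1>x)$ and $P(\lambda_p<x)$ in the Gaussian case, and put
$$
\vartheta_\pm(x)=n^{-1/3}+\Big(\frac{\max\{\pm(x-\mu_\pm),0\}}{n}\Big)^{1/2}.
$$

**Theorem 1.** *Under (1), there are $c,C>0$, depending only on $K$ and $\gamma$, such that for all $x\le\mu_++cn$,*
$$
\Big|\frac{P(\lambda_1>x)}{q_+(x)}-1\Big|\le C\vartheta_+(x).
$$

For $x\notin(\mu_-,\mu_+)$, define $r=r(x)$ and $g(r)$ by
$$
x=n+p+\sqrt{np}\,(r+r^{-1}),\quad |r|\ge1,\qquad\qquad g(r)=\frac{3r^2-2-r^{-2}}8. \tag{2}
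$$

**Theorem 2.** *Assume (1), and let $n\to\infty$.*

(a) *There is $c=c(K,\gamma)>0$ such that, uniformly for $\mu_+\le x\le\mu_++cn$,*
$$
P(\lambda_1>x)=(1+o(1))\,e^{\kappa_4g(r)}\,q_+(x). \tag{3}
$$

(b) *If $K=1$ and the entries are uniformly bounded, then (3) holds uniformly for $\mu_+\le x\le\mu_++Mn$, for every fixed $M$.*

**Theorem 3.** *Assume (1) and $n\ge(1+\gamma^{-1})p$. There are $c,C>0$, depending only on $K$ and $\gamma$, such that for all $x\ge\mu_--cn$,*
$$
\Big|\frac{P(\lambda_p<x)}{q_-(x)}-1\Big|\le C\vartheta_-(x).
$$
*Moreover, $P(\lambda_p<x)=(1+o(1))e^{\kappa_4g(r)}q_-(x)$ uniformly for $\mu_--cn\le x\le\mu_-$.*

### 2.2. Numerical size of the correction

Theorem 2(b) applies to random signs, with $\kappa_4=-2$, and to uniform variables, with $\kappa_4=-6/5$. The table evaluates the limiting ratio $e^{\kappa_4g(r)}$ for these two laws.

| $r$ | 1 | 1.1 | 1.25 | 1.5 | 2 |
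|---|---|---|---|---|---|
| $x/\mu_+$ when $n/p\to1$ | 1 | 1.002 | 1.013 | 1.042 | 1.125 |
| Random signs | 1 | 0.818 | 0.599 | 0.341 | 0.087 |
| Uniform | 1 | 0.886 | 0.736 | 0.524 | 0.232 |

### 2.3. Related statistical settings

**Tests at small levels.** Suppose that the rows of the data are $\Sigma^{1/2}$ times the rows of $X$. The largest root test of $\Sigma=\Sigma_0$ has nominal $p$-value $q_+(\lambda_1)$ under the null hypothesis. By Theorem 1 and the Gaussian tail bound in Lemma 1(a),
$$
P\{q_+(\lambda_1)\le\alpha\}=\alpha(1+o(1))\qquad\text{whenever }\log(1/\alpha)=o(n).
$$
In particular, a Bonferroni correction over $e^{o(n)}$ such tests is asymptotically valid. If $\kappa_4$ stays away from zero, Theorem 2 shows that the range $o(n)$ cannot be enlarged.

**Tracy–Widom approximation.** Let $\mu_{n,p},\sigma_{n,p}$ be the constants of [23]. Theorem 1 there states that, for even $p$, convergent $n/p$ and $s\ge s_0$, the Gaussian distribution function differs from $F_1(s)$ by $O(n^{-2/3}e^{-s/2})$. Combining this with our Theorem 1 gives, in the same setting,
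$$
\sup_{s\ge s_0}|P\{\lambda_1\le\mu_{n,p}+\sigma_{n,p}s\}-F_1(s)|=O(n^{-1/3}).
$$
For sub-Gaussian entries, this removes the factor $n^\epsilon$ from [28].

### 2.4. Discussion

**The reference law.** The theorems compare with the Wishart tail and not with $1-F_1$. This is necessary, because at the large deviation scale the Wishart exponent is no longer the Tracy–Widom one. Since $g(r)\asymp|x-\mu_\pm|^{1/2}n^{-1/2}$ near the edges, the square root in $\vartheta_\pm$ has the right order. Skewness does not enter the limiting ratio.

**The range of $x$.** Some restriction on $x$ is needed. For random signs, two columns coincide with probability at least $2^{-n}$, which is much larger than $q_-(x)$ when $x/n$ is small. We do not determine the largest admissible $c$, and we do not study the tails that point into the bulk.

## 3. The largest eigenvalue

We first introduce the proxy and bound its derivatives. These bounds yield a comparison principle for expectations of positive functions, from which Theorem 1 follows. Theorem 2 requires, in addition, the leading term in that comparison.

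To avoid repeating the argument, we carry a sign. Upper signs refer to $\lambda=\lambda_1$ and lower signs to $\lambda=\lambda_p$, and we drop the subscripts from $\mu$, $q$ and $\vartheta$. A point $y'$ is *beyond* $y$ if $\pm(y'-y)>0$, and *behind* $y$ otherwise. We write $\lesssim$ for an inequality up to a constant independent of $n$, and we may assume that $n$ is large.

### 3.1. Soft edges

For $y>0$, put $\mathcal P(y)=y^{(n-p)/2}\det(y-X^TX)$ and
$$
\Phi(y)=\frac{\mathcal P'(y)}{\mathcal P(y)}=\sum_{l=1}^p\frac1{y-\lambda_l}+\frac{n-p}{2y},\qquad \Psi=\pm\big(\Phi-\tfrac12\big).
$$
Thus $\Phi$ is the average of the traces of $(y-X^TX)^{-1}$ and $(y-XX^T)^{-1}$. As $y$ moves outward from $\lambda$, the function $\Psi$ decreases from $+\infty$. For a level $\varepsilon>-1/2$, the *soft edge* $y_\varepsilon$ is the solution of $\Psi(y)=\varepsilon$ beyond $\lambda$. If $\lambda=0$ for the lower sign, set $y_\varepsilon=0$.

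Let $h(y)=\sqrt{(y-\mu_+)(y-\mu_-)}/(2y)$ for $y$ beyond $\mu$, and $h(y)=0$ behind it. Define
$$
m_1=\tfrac12\mp h-\frac{n-p}{2y},\qquad m_2=\tfrac12\mp h+\frac{n-p}{2y}.
$$
Beyond $\mu$, these are the Marchenko–Pastur values of the two traces [3]. Direct calculation gives there, with $r=r(y)$,
$$
\begin{gathered}
m_1(1-m_2)=p/y,\qquad m_2(1-m_1)=n/y,\qquad 1-m_1-m_2=\pm2h,\\
m_1m_2=\sqrt{np}/(ry),\qquad (1-m_1)(1-m_2)=r\sqrt{np}/y .
\end{gathered}\tag{4}
$$

Fix $J=[\mu-c_1n,\mu+c_1n]$ and a base level $\varepsilon_0>0$. The setting of Theorem 2(b) will be called *case* (B); there we extend $J$ to the right by $Mn$. We take $c_1$ and $\varepsilon_0$ so small that, for some $\eta>0$,
$$
\pm\Big(\frac12-\frac{n-p}{2y}\Big)-\varepsilon_0\ge\eta\qquad(y\in J). \tag{5}
$$
This is possible because the first term equals $\sqrt p/(\sqrt n\pm\sqrt p)$ at $y=\mu$. For the lower sign, we also require $|J|\le\frac12\inf J$. All levels will lie in $(-1/2,\varepsilon_0]$.

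Let $J^\circ$ be $J$ shortened by one at each end. Let $\chi$ be the identity on $J^\circ$ and constant on each side of $J$, with $0\le\chi'\le1$ and bounded higher derivatives. We work with $Y_\varepsilon=\chi(y_\varepsilon)$.

Suppose that $y=y_\varepsilon\in J$, and write $\rho_l=|y-\lambda_l|$ and $\Theta=|\Phi'(y)|$. The defining equation gives
$$
\textstyle\sum_l\rho_l^{-1}\lesssim1,\qquad \rho_l\gtrsim1,\qquad \Theta\gtrsim1/n. \tag{6}
$$
At the level $\varepsilon_0$, we also have $\sum_l\rho_l^{-1}\gtrsim1$ for the lower sign, by (5). So for both signs $|y-\lambda|\lesssim n$, and hence $\Theta\lesssim1/|y-\lambda|$. Between $y_{\varepsilon_0}$ and $y_{\varepsilon_0/2}$, the function $\Psi$ drops by $\varepsilon_0/2$ and has slope $O(\Theta)$. Therefore, if both points are in $J$,
$$
|y_{\varepsilon_0}-\lambda|\le C_1|y_{\varepsilon_0/2}-y_{\varepsilon_0}|. \tag{7}
$$

Finally, let $\sum'$ omit the extreme eigenvalue $\lambda$, and measure its isolation by
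$$
I(X)={\sum}'\frac1{(\lambda-\lambda_l)^2}+\Big|{\sum}'\frac1{\lambda-\lambda_l}+\frac{n-p}{2\lambda}-\frac12\pm h(\lambda)\Big|.
$$
If $\lambda\in J$ and $I(X)\to0$, then $\Psi(\lambda\pm v)=1/v-h(\lambda)+o(1)$ for fixed $v>0$. Hence, if $\varepsilon+h(\lambda)$ stays positive and away from zero,
$$
y_\varepsilon=\lambda\pm\frac1{\varepsilon+h(\lambda)}+o(1). \tag{8}
$$

The following facts are proved in Section 5.

**Lemma 1.** *Let $X$ be Gaussian, and let $\mathfrak h=|q'|/q$ be the hazard rate.*

(a) *The function $\mathfrak h$ increases outward. There is $c_0>0$ such that, for $y$ at most $c_0n$ beyond $\mu$, we have $\mathfrak h(y)\lesssim\vartheta(y)$ and $q(y)\ge e^{-Cn\vartheta(y)^3}$. For each $\delta>0$, $P(|\lambda-\mu|>\delta n)\lesssim e^{-c_\delta n}$.*

(b) *For fixed $\varepsilon>0$, any $d\ge1$ and any function $f\ge0$,*
$$
E[f(\lambda);\,|y_\varepsilon-\lambda|>d]\lesssim e^{-\varepsilon d/2}\,Ef(\lambda\mp d).
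$$

(c) *Uniformly on $J$, $\mathfrak h=h+o(1)$. Conditionally on $\lambda=y$, we have $I(X)\to0$ in probability, uniformly over $y\in J$ at least $\delta n$ beyond $\mu$.*

### 3.2. Adding one row or column

A *line* is a row or a column. For a line $u$, let $v_l(u)$ be the $u$th coordinate of the $l$th singular vector, left for a row and right for a column. If $y_\varepsilon$ is in the interior of $J$, set
$$
\mathcal K_u=1+n\sum_{l=1}^pv_l(u)^2\big(\rho_l^{-1}+\rho_l^{-2}/\Theta\big),
$$
and otherwise set $\mathcal K_u=1$. By (6), always $\mathcal K_u\lesssim n$. A check accent marks the quantities of the matrix $\check X$ obtained by deleting the line $u$.

In this subsection, one entry of $X$ may have variance less than one.

**Lemma 2.** *There is a random variable $D\ge1$ such that, uniformly in $u$ and $\varepsilon$,*
$$
P(D>d\mid\check X)\le Ce^{-cd},\qquad |Y_\varepsilon-\check Y_\varepsilon|\le D,\qquad\mathcal K_u\le CD^C.
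$$

We use the Hanson–Wright inequality [27]. If $\xi$ has independent centered $K$-sub-Gaussian coordinates, then
$$
P(|\xi^TA\xi-E\xi^TA\xi|>t)\le2\exp\big(-c\min\{t^2/\|A\|_F^2,\ t/\|A\|\}\big).
$$

*Proof of Lemma 2 for the upper sign.* Let $\xi$ be the deleted line. Let $B=\check X^T\check X$ if it is a row, and $B=\check X\check X^T$ if it is a column. Put $G=(y-B)^{-1}$, $Q=\xi^TG\xi$ and $Q_2=\xi^TG^2\xi$. Then $\mathcal P=y^{1/2}(1-Q)\check{\mathcal P}$, and so
$$
\Phi=\check\Phi+\frac{Q_2}{1-Q}+\frac1{2y},\qquad R_u(y)=\frac1{y(1-Q)}. \tag{9}
$$
Here $R_u$ is the $u$th diagonal entry of $(y-XX^T)^{-1}$ for a row, and of $(y-X^TX)^{-1}$ for a column.

By (9), $y_\varepsilon\ge\check y_\varepsilon$. If $\check y_\varepsilon\ge\sup J$, take $D=1$. Otherwise, let $y^\circ=\max(\check y_\varepsilon,\inf J)$. Fix a small $\delta<\eta/2$. For $d\ge1$, define
$$
\Theta_d=\frac{\check\Phi(y^\circ)-\check\Phi(y^\circ+d)}d,\qquad A_d=d\,G+(1+\delta)\frac{G^2}{\Theta_d},
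$$
with $G$ evaluated at $y^\circ+d$. Let $D$ be the first integer $d\ge d_0$ for which $\xi^TA_d\xi\le(1-\delta)d$, truncated at $\lceil|J|\rceil$. The constant $d_0$ is chosen below. When the truncation is active, the last two assertions of the lemma are trivial.

A nonzero eigenvalue of $B$ at distance $\rho$ from $y^\circ$ contributes $1/(\rho(\rho+d))$ to $\Theta_d$. The corresponding eigenvalue of $A_d$ is therefore at most $(d+(1+\delta)\rho)/(\rho+d)$. Since $\Theta_d\gtrsim1/n$, the zero eigenvalues of $B$ give eigenvalues of $A_d$ below one. Also, $\operatorname{tr}G^2\le2\Theta_d$, and (5) gives $\operatorname{tr}G\le1-\eta+O(1/n)$. Hence
$$
\|A_d\|\le1+\delta,\qquad\operatorname{tr}A_d\le(1-\eta)d+C. \tag{10}
$$
As $\|A_d\|_F^2\lesssim d$, the Hanson–Wright inequality yields the tail bound for $D$.

At the point $y^\circ+D$, the definition of $D$ gives
$$
1-Q\ge\delta,\qquad \frac{Q_2}{1-Q}\le\frac{D\Theta_D}{1+\delta}.
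$$
The first inequality puts this point above $\lambda_1$. Choose $d_0$ so large that $1/(2y)\le\delta D\Theta_D/(1+\delta)$ there. Then (9) gives $\Phi(y^\circ+D)\le\check\Phi(y^\circ)\le\frac12+\varepsilon$. Thus $y_\varepsilon\le y^\circ+D$, and $|Y_\varepsilon-\check Y_\varepsilon|\le D$.

At the same point, (9) gives $R_u\lesssim1/n$ and $|R_u'|\lesssim n^{-2}+D\Theta_D/n$. If $y_\varepsilon\in J$, then $y_\varepsilon\in[y^\circ,y^\circ+D]$. By (6), moving from $y^\circ+D$ to $y_\varepsilon$ changes each distance to an eigenvalue by a factor $O(D)$. Since $\lambda_l\ge\check\lambda_l$, we also have $\rho_l\lesssim D(y^\circ-\check\lambda_l)$, whence $\Theta_D\lesssim D^2\Theta$. The spectral decomposition of $R_u$ and $R_u'$ now gives $\mathcal K_u\lesssim D^5$. ∎

Let $X_0$ be an independent standard Gaussian matrix, and put
$$
X_t=\sqrt t\,X+\sqrt{1-t}\,X_0 .
$$
This matrix satisfies (1) with the same $K$. An *altered* matrix is obtained from $X_t$ by changing the signs of some entries in one row, and shrinking one entry of that row. By shrinking, we mean multiplying the entry, or only its part $\sqrt tX_{ij}$, by a number in $[0,1]$.

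Case (B) needs the sharp constant in the tail of $D$. The next lemma is proved in the Appendix.

**Lemma 3.** *In case (B), there is $c_2>0$ with the following property, provided that $\varepsilon_0$ and $\delta$ are small. For every $M'$, every altered matrix and every line, there is an event determined by $\check X$, of probability at least $1-e^{-M'n}$, on which, at the level $\varepsilon_0$,*
$$
P(D>d\mid\check X)\lesssim\exp\Big(-\int_{y^\circ}^{y^\circ+d}(h+c_2)\Big).
$$

### 3.3. Derivatives of the soft edge

Write $\partial_{ij}$ for the derivative with respect to $X_{ij}$.

**Lemma 4.** *Let $y=y_\varepsilon$ be in the interior of $J$, and let $\mathcal K=\mathcal K_i+\mathcal K_j+\mathcal K_k$ for a row $i$ and columns $j,k$. Then $y_\varepsilon$ extends analytically to complex perturbations of $X_{ij}$ and $X_{ik}$ of modulus at most $c\sqrt n/\mathcal K$, and it stays within distance one of $y$. Consequently,*
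$$
|\partial_{ij}^a\partial_{ik}^bY_\varepsilon|\lesssim(\mathcal K/\sqrt n)^{a+b}\qquad(a+b\ge1). \tag{11}
$$

*Proof.* Let $\mathbf H=\begin{pmatrix}0&X\\X^T&0\end{pmatrix}$, so that $\mathcal P(\zeta)=\det(\sqrt\zeta-\mathbf H)$. Let $\mathbf G(\zeta)$ be the block of $(\sqrt\zeta-\mathbf H)^{-1}$ on the indices $i,j,k$.

By (6), there is a constant $c'<1$ such that $|\Phi(\zeta)-\Phi(y)|\ge\Theta|\zeta-y|/2$ on the disc $|\zeta-y|\le c'$. Indeed, each term of the difference quotient is within a small relative error of its value at $y$. On this disc, the singular value decomposition and the Cauchy–Schwarz inequality give
$$
\|\mathbf G\|\lesssim\mathcal K/\sqrt n,\qquad\|\mathbf G'\|\lesssim\mathcal K\Theta/\sqrt n.
$$
Here we used $\sqrt{\lambda_l}\le\sqrt y+\rho_l/\sqrt y$ and $\Theta\gtrsim1/n$. The null space contributes only $\zeta^{-1/2}$ times a projection, which obeys the same bounds.

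A perturbation $V$ of the two entries multiplies $\mathcal P$ by $\det(1-V\mathbf G)$. If $\|V\|\le c\sqrt n/\mathcal K$ with $c$ small, this determinant has no zero in the disc, and its logarithmic derivative is at most $c'\Theta/4$ in modulus. By Rouché's theorem, the perturbed equation $\Phi(\zeta)=\frac12\pm\varepsilon$ has exactly one root in the disc. This root is analytic in $V$, and Cauchy's estimate gives (11). ∎

### 3.4. A multiplicative comparison

Given $x\in J^\circ$ beyond $\mu$ and $\beta>0$, consider the function of $y$ that equals $-|\int_y^x(h+\beta)|$ behind $x$ and vanishes beyond $x$. Let $\log w_\beta$ be its convolution with a fixed smooth probability density supported in $[-1,1]$.

A positive function $F$ of $(Y_{\varepsilon_0},Y_\varepsilon)$ is *admissible* if its derivatives up to order seven are $O(F)$ and one of the following holds.

* (i) $\|\nabla\log F\|\le\theta_0$.
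* (ii) We are in case (B), and $F=w_\beta(Y_{\varepsilon_0})F_1$, where $\beta\le\theta_0$ and $F_1$ satisfies (i).

Here $\theta_0$ is a small constant. We also write $F(X)$ for the value of $F$ at the soft edges of $X$.

By Lemmas 2 and 3 and Hölder's inequality, we can choose $\theta_0$ and $c>0$ so that $F(X)/F(\check X)$ has a bounded conditional moment of order $1+c$ given $\check X$. In (ii), this holds on the event of Lemma 3. Its complement is negligible: since $\sup F/\inf F\le e^{Cn}$, we can take $M'$ so large that it contributes at most $e^{-n}\inf F$ to the expectations below. Also, the ratio $F(X)/F(\check X)$ is bounded below with conditional probability at least $1/2$.

It follows that, for an altered matrix $X'$ and any $V\ge0$ with bounded conditional moments of all orders given $\check X'$,
$$
EF(X')\asymp EF(\check X'),\qquad E[F(X')V]\lesssim EF(\check X'). \tag{12}
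$$
The same argument shows that multiplication by $F(X')/F(\check X')$ preserves the negligibility of events. Deleting the altered row shows that $EF(X')\asymp EF(X_t)$.

**Proposition 1.** *Let $F$ be admissible. Let $H$ be a function of the same variables whose derivatives of orders one to seven are $O(F)$. Then, uniformly in $t$,*
$$
EF(X_t)\asymp EF(X_0),\qquad |EH(X)-EH(X_0)|\lesssim EF(X_0).
$$

*Proof.* By (11), a derivative of $H$ of order $a\in\{1,\dots,7\}$ in two entries of one row is $O(n^{-a/2}F\mathcal K^a)$. We apply Hölder's inequality under the weight $F$, and then (12) and Lemma 2 to each of the three lines. This gives, for altered matrices,
$$
E[V|\partial^aH(X')|]\lesssim n^{-a/2}EF(X_t), \tag{13}
$$
where $V$ is any fixed polynomial in the moduli of the variables generating the entries concerned.

For a standardized variable $\xi$ with cumulants $\kappa^{(a)}$, Taylor expansion at zero gives
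$$
E\xi f(\xi)=\sum_{a=2}^4\frac{\kappa^{(a)}}{(a-1)!}Ef^{(a-1)}(\xi)+O\Big(\sup_{0\le\tau\le1}E(1+|\xi|^5)|f^{(4)}(\tau\xi)|\Big).
$$
Use this for $X_{ij}$, and Gaussian integration by parts for $X_0$. The second-order terms cancel, and (13) yields
$$
\frac d{dt}EH(X_t)=\sum_{i,j}\Big(\frac{\sqrt t}4\kappa^{(3)}_{ij}E\partial_{ij}^3H+\frac t{12}\kappa^{(4)}_{ij}E\partial_{ij}^4H\Big)+O\big(n^{-1/2}EF(X_t)\big). \tag{14}
$$

The third-order terms are smaller than they appear. Changing the sign of row $i$ preserves $H$, so $\partial_{ij}^3H$ is odd in that row. Hence twice its expectation equals the change in expectation when the entries of the row are negated one at a time. Expanding the $k$th step to third order at zero, we obtain
$$
E\partial_{ij}^3H(X_t)=\frac{t^{3/2}}6\sum_k\kappa^{(3)}_{ik}\,E\partial_{ik}^3\partial_{ij}^3H(X^{(ik)})+O\big(n^{-5/2}EF(X_t)\big). \tag{15}
$$
Here $X^{(ik)}$ is the altered matrix whose $(i,k)$ entry is zero and whose earlier entries in row $i$ are negated.

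By (13)–(15), $|\frac d{dt}EH(X_t)|\lesssim EF(X_t)$. Taking $H=F$ and applying Gronwall's inequality proves the first assertion. Integration in $t$ proves the second. ∎

### 3.5. Relative error: Proof of Theorem 1

It suffices to treat $|x-\mu|\le cn$. Points further behind $\mu$ then follow by monotonicity and Lemma 1(a).

Let $\mathcal J$ be the event that $y_{\varepsilon_0}$ and $y_{\varepsilon_0/2}$ lie in $J^\circ$. For Gaussian entries, Lemma 1(a), (b) show that each of these points is within $c_1n/4$ of $\mu$, except with exponentially small probability. Apply Proposition 1 to $F=\cosh(\theta'(Y_\varepsilon-\mu))$ with a small constant $\theta'$. Markov's inequality gives $P(\mathcal J^c)\lesssim e^{-c'n}$ for general entries.

By (7), on $\mathcal J$ the eigenvalue $\lambda$ lies between the two smooth statistics
$$
Z_1=Y_{\varepsilon_0},\qquad Z_2=Y_{\varepsilon_0}-C_1(Y_{\varepsilon_0/2}-Y_{\varepsilon_0}).
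$$
Let $Z$ be either of them. Put $L(v)=(1+e^{\mp\theta(v-x)})^{-1}$ and $F=L(1-L)$, where $\theta$ is a small constant. Then $F(Z)$ is admissible, the derivatives of $L$ are $O(F)$, and $|L(v)-\mathbf 1\{v\text{ beyond }x\}|\le2F(v)$. Denoting Gaussian expectation by $E_0$, Proposition 1 gives
$$
P(Z\text{ beyond }x)=E_0L(Z)+O(E_0F(Z)). \tag{16}
$$

Let $\Delta=|y_{\varepsilon_0/2}-\lambda|$, so that $|Z-\chi(\lambda)|\lesssim\Delta$. Both $F(Z)$ and $|L(Z)-L(\chi(\lambda))|$ are at most $Ce^{C\theta\Delta}F(\chi(\lambda))$. Sum Lemma 1(b) over integer $d$. For small $\theta$, the result is
$$
E_0\big[e^{C\theta\Delta}F(\chi(\lambda))\big]\lesssim E_0F(\chi(\lambda))\lesssim E_0F(\lambda)+e^{-c'n}.
$$

The Gaussian density of $\lambda$ is $\mathfrak hq$. By Lemma 1(a), at a point $y$ behind $x$ it is at most $C\vartheta(x)q(x)e^{C\vartheta(x)|y-x|}$. At a point beyond $x$ and within $c_0n$ of $\mu$, it is at most $C(\vartheta(x)+\sqrt{|y-x|/n})q(x)$.

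Now choose $c$ so small that $C\vartheta(x)\le\theta/2$ and $e^{-c'n}\lesssim\vartheta(x)q(x)$. The lower bound on $q$ in Lemma 1(a) allows this. Then $E_0F(\lambda)\lesssim\vartheta(x)q(x)$, and (16) becomes
$$
P(Z\text{ beyond }x)=q(x)\big(1+O(\vartheta(x))\big).
$$
Since this holds for both $Z_1$ and $Z_2$, and $P(\mathcal J^c)\lesssim\vartheta(x)q(x)$, the theorem follows. ∎

### 3.6. Exact asymptotics: Proof of Theorem 2

We argue along subsequences on which $p/n$ and $x/n$ converge. If $|x-\mu|=o(n)$, Theorem 1 applies and $g(r)\to0$. So assume that $|x-\mu|\gtrsim n$. From now on, $h,m_1,m_2$ denote the limits of their values at $x$, and $Y=Y_{\varepsilon_0}$.

Fix a small $\beta<|m_1|/2$, and let $W=w_\beta(Y)$. This weight is admissible, also after multiplication by a factor with sufficiently small logarithmic gradient. In case (B), this is (ii). Otherwise it is (i), once the constant $c$ in the theorem is small.

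The first four steps apply uniformly to $X_t$, and to its submatrices with one row and two or three columns deleted. The parameters $\mu$ and $h$ of these submatrices differ negligibly from those of $X_t$. Their Gaussian tail probabilities are comparable to $q(x)$, by (12) and (17) below.

**Step 1: The weighted measure.** In the Gaussian case, Lemma 1(b) gives
$$
E_0W\lesssim\sum_{d\ge0}e^{-\varepsilon_0d/2}\,E_0w_\beta(\chi(\lambda\pm1)).
$$
By Lemma 1(c), $q(y)\le q(x)\exp|\int_y^x(h(\cdot)+\beta/2)|$ for $y\in J$ behind $x$. Hence $E_0W\lesssim q(x)$. The reverse bound holds because $W\gtrsim1$ when $\lambda$ is beyond $x$. By Proposition 1,
$$
EW(X_t)\asymp q(x). \tag{17}
$$

Define the finite measure $\nu(A)=E[W;A]/q(x)$. Apply (17) with $x\pm L$ in place of $x$, and then with $\beta/2$ in place of $\beta$. For fixed $L$ and large $n$, we get
$$
P(Y\text{ beyond }x\pm L)\lesssim e^{-hL/2}q(x),\qquad \nu(Y\text{ behind }x\mp L)\lesssim e^{-\beta L/2}. \tag{18}
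$$
Thus $Y-x$ is tight under $\nu$. By (12), all moments of $\mathcal K_u$ under $\nu$ are bounded.

**Step 2: Isolation.** We show that $I(X_t)\to0$ in $\nu$-measure. For $t=0$, the variable $\lambda-x$ is tight under $\nu$ by Lemma 1(b), and the claim follows from Lemma 1(c).

For a fixed level $\varepsilon\in(-h,\varepsilon_0]$, put
$$
T_\varepsilon=\pm(Y_\varepsilon-Y)-\frac1{\varepsilon+h}+\frac1{\varepsilon_0+h}.
$$
By (8), $T_\varepsilon\to0$ in $\nu$-measure when $t=0$. Let $\omega$ be smooth, with $0\le\omega\le1$, $\omega(0)=0$ and $\omega=1$ outside $[-1,1]$. For $A\ge1$ and a small constant $\theta_1$, the function $W\exp(\theta_1A\,\omega(T_\varepsilon/A))$ is admissible, with constants independent of $A$ and $\varepsilon$. Proposition 1 therefore gives, for every $t$,
$$
\limsup_n\nu(|T_\varepsilon|\ge A)\le Ce^{-\theta_1A}.
$$

Use this with $A=\sqrt L$ and the three levels $\varepsilon_0/2$, $-h+1/L$ and $-h+1/(2L)$. Discard a set whose $\nu$-measure tends to zero as $n\to\infty$ and then $L\to\infty$. Off this set, (7) gives $|y_{\varepsilon_0}-\lambda|\lesssim\sqrt L$. The last two soft edges are then at distances $v_1=L+O(\sqrt L)$ and $v_2=2L+O(\sqrt L)$ from $\lambda$.

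Consequently, $R(v)=\Psi(\lambda\pm v)-1/v$ equals $-h+O(L^{-3/2})$ at both $v_1$ and $v_2$. With $d_l=|\lambda-\lambda_l|$, subtraction gives
$$
{\sum}'\frac{v_2-v_1}{(d_l+v_1)(d_l+v_2)}\lesssim L^{-3/2}.
$$
For large $L$, this forces every $d_l$ in the sum to exceed $L$, and hence $\sum'd_l^{-2}\lesssim L^{-5/2}$. It follows that $R(0)=-h+O(L^{-3/2})$, and so $I\lesssim L^{-3/2}$. This proves the claim.

Now (8) gives
$$
Y=\lambda\pm\frac1{\varepsilon_0+h}+o(1)\qquad\text{in }\nu\text{-measure}. \tag{19}
$$
When $|Y-\lambda|$ is bounded and $Y\in J^\circ$, each squared coordinate of the two extreme singular vectors is $O(\mathcal K_u/n)$. By the moment bounds on $\mathcal K_u$, the largest such coordinate tends to zero in $\nu$-measure.

**Step 3: Restoring deleted lines.** Start from $X_t$, or from an altered matrix $X^{(ik)}$. Delete row $i$ and two distinct columns $j,k$, and call the result $\check X$. Let $z=(z_1,z_2,z_3)$ be the inner products of the three deleted lines, restricted to the remaining indices, with the extreme singular vectors of $\check X$.

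By (12) and Steps 1 and 2, we may discard a set of arbitrarily small weighted measure and assume the following:

* $I(\check X)\to0$, and the extreme singular vectors of $\check X$ have largest coordinate tending to zero;
* $z$, $\check Y-x$, $Y-\check Y$ and $\mathcal K$ are bounded.

Given $\check X$, the central limit theorem shows that the law of $z$ tends to $N(0,I_3)$.

Replace the entries $(i,j)$ and $(i,k)$ by $\sqrt x\,\tau_1$ and $\sqrt x\,\tau_2$. Their actual values correspond to $\tau=o(1)$. Let $\zeta=\check\lambda+v$ with $v$ bounded. Take the Schur complement of the three indices in $\sqrt\zeta-\mathbf H$, and divide it by $\sqrt\zeta$. The extreme singular pair contributes $-zz^T/v+o(1)$.

The other singular pairs and the null space contribute quadratic and bilinear forms in the deleted lines. Their conditional variances are $O(I(\check X)+1/n)$, and their dependence on $v$ has expectation of the same order. Their means tend to $m_1,m_2,m_2$ on the diagonal and vanish off it. Thus the normalized Schur complement tends to $\Lambda(\tau)-zz^T/v$, where
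$$
\Lambda(\tau)=\begin{pmatrix}1-m_1&-\tau_1&-\tau_2\\-\tau_1&1-m_2&0\\-\tau_2&0&1-m_2\end{pmatrix}.
$$

Isolation also shows that $\check{\mathcal P}(\check\lambda+v)$, suitably normalized, tends to $ve^{(1/2\mp h)v}$. Hence, after normalization and locally uniformly for complex $v$ and small $\tau$,
$$
\mathcal P(\check\lambda+v)\longrightarrow e^{(1/2\mp h)v}\big(v-z^T\Lambda(\tau)^{-1}z\big).
$$
For this limit, the equation of the soft edge has a unique root. By Lemma 4, the analytic extension of the soft edge stays in a bounded window, so it converges to that root:
$$
Y=\check Y+z^T\Lambda(\tau)^{-1}z+o(1). \tag{20}
$$
By Cauchy's formula, the same is true of all derivatives in $\tau$ at zero.

Let $\varphi$ be smooth with compact support. The derivatives of $\varphi(Y-x)$ in $\tau$ are bounded by $W$ times a power of $\mathcal K$, so the discarded set contributes arbitrarily little. Let $\check{\mathfrak m}$ be a subsequential vague limit of the law of $\check Y-x$ divided by $q(x)$. We conclude that
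$$
\frac{x^{(a+b)/2}}{q(x)}E\,\partial_{ij}^a\partial_{ik}^b\varphi(Y-x)\longrightarrow\int E\,\partial_{\tau_1}^a\partial_{\tau_2}^b\varphi\big(v+z^T\Lambda(\tau)^{-1}z\big)\Big|_{\tau=0}\,\check{\mathfrak m}(dv), \tag{21}
$$
where $z$ is now standard Gaussian. Absolute convergence of this integral follows from (4) and Step 4.

**Step 4: The local law of $Y$ is exponential.** Let $\mathfrak m$ be a subsequential vague limit of the law of $Y-x$ divided by $q(x)$. Apply the argument of Step 3 with only column $j$ deleted, and write $Y^{(j)}$ for the soft edge of the minor. With $b_0=1/(1-m_2)$ and a scalar asymptotically Gaussian $z$, it gives
$$
Y=Y^{(j)}+b_0z^2+o(1),\qquad x\psi_j^2=b_0^2z^2+o(1).
$$
Here $\psi$ is the extreme right singular vector. The second formula is obtained by taking the residue of $R_j$ in (9).

On the event that $|Y-\lambda|$ is bounded, $x\psi_j^2\lesssim\mathcal K_j$ is uniformly integrable. We use $\sum_j\psi_j^2=1$ and the relation $pb_0^2/x\to m_1b_0$ from (4). With $z$ now an independent standard Gaussian, we obtain
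$$
E\varphi(Y-x)=\frac{m_1b_0}p\sum_jE\big[z^2\varphi(Y^{(j)}-x+b_0z^2)\big]+o(q(x)). \tag{22}
$$
The Gaussian integrals are dominated by the weight, because $|1-m_2|/2=h+|m_1|/2>h+\beta$.

Gaussian integration by parts gives, for any $v$,
$$
E\big[z^2(\varphi-2b_0\varphi')(v+b_0z^2)\big]=E\varphi(v+b_0z^2).
$$
So (22), applied to $\varphi-2b_0\varphi'$, yields $\int(\varphi-2b_0\varphi')\,d\mathfrak m=m_1b_0\int\varphi\,d\mathfrak m$. By (4), this says that $\int\varphi'\,d\mathfrak m=\pm h\int\varphi\,d\mathfrak m$ for all $\varphi$. Hence $\mathfrak m$ is a multiple of $e^{\mp hv}dv$. Applied to $\check X$, this shows the same for $\check{\mathfrak m}$.

**Step 5: Conclusion.** Apply (14) and (15) to $H=\varphi(Y-x)$, with $F=W$.

The quadratic form in (21) is invariant under $(z_2,\tau_1)\mapsto(-z_2,-\tau_1)$. So the limit in (21) vanishes for $a=b=3$. The sequences of indices and of $t$ were arbitrary, so this convergence is uniform. The terms with $k=j$ in (15) are negligible by (13). Thus the third-order part of (14) is $o(q(x))$.

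For the fourth-order part, set $\tau_2=0$. By Step 4, the integral in (21), before differentiation, is proportional to
$$
Ee^{\pm h\,z^T\Lambda^{-1}z}=\Big(\frac{\det\Lambda}{\det(\Lambda\mp2h)}\Big)^{1/2}\ \propto\ \Big(\frac{1-\tau_1^2/\beta_0}{1-\tau_1^2/\alpha_0}\Big)^{1/2},
$$
where $\alpha_0=m_1m_2$ and $\beta_0=(1-m_1)(1-m_2)$. The expectation is finite for small $\tau_1$, since $m_1/(1-m_2)$ and $m_2/(1-m_1)$ are positive.

The coefficient of $\tau_1^4$ in the last expression is $(3\alpha_0^{-2}-2\alpha_0^{-1}\beta_0^{-1}-\beta_0^{-2})/8$. By (4), $\alpha_0\beta_0=\lim np/x^2$ and $\beta_0/\alpha_0=\lim r^2$. Therefore, uniformly in $i$, $j$ and $t$,
$$
np\,E\partial_{ij}^4\varphi(Y-x)=24\,g(r)\,E\varphi(Y-x)+o(q(x)).
$$
Equation (14) becomes
$$
\frac d{dt}E\varphi(Y-x)=2t\,\kappa_4\,g(r)\,E\varphi(Y-x)+o(q(x)).
$$

Integrating over $[0,1]$, we see that the limit $\mathfrak m$ at $t=1$ is $e^{\kappa_4g(r)}$ times the limit at $t=0$. Both are absolutely continuous. By (19), we may pass from $Y$ to $\lambda$, and (18) controls the mass far beyond $x$. This proves (3). ∎

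## 4. The smallest eigenvalue

Section 3 proves Theorem 3 as well, once Lemma 2 is established for the lower sign. The identities (9) remain valid. Rows and columns now move the soft edge in opposite directions, so we treat them separately.

### 4.1. Adding a column

Here $B=\check X\check X^T$. For $0<y<\lambda_p$, we have $Q>1$ and $Q_2\ge Q/y$. So (9) gives $\Psi\ge\check\Psi$, and hence $y_\varepsilon\le\check y_\varepsilon$. If $\check y_\varepsilon\le\inf J$, take $D=1$.

Otherwise, put $y^\circ=\min(\check y_\varepsilon,\sup J)$. For $1\le d\le\lceil|J|\rceil$, let $y=y^\circ-d$ and $\Theta_d=(\check\Psi(y^\circ)-\check\Psi(y))/d$. Write $G=\Pi/y-G_+$, where $\Pi$ projects on the kernel of $B$ and $G_+\ge0$. The rank of $\Pi$ is $n-p+1$, and
$$
\|G_+\|\le1/d,\qquad\operatorname{tr}G_+\le\varepsilon-\frac12+\frac{n-p+1}{2y^\circ},\qquad\operatorname{tr}G^2\lesssim\Theta_d.
$$
By the Hanson–Wright inequality, the following hold together with conditional probability at least $1-Ce^{-cd}$:
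$$
\xi^T\Pi\xi\ge n-p-\eta y/4,\qquad\xi^TG_+\xi\le\operatorname{tr}G_++\eta/4,\qquad Q_2\le\eta\,d\,\Theta_d/3.
$$
Let $D$ be the first integer $d$ for which they hold, truncated at $\lceil|J|\rceil$ as before.

At $y=y^\circ-D$, condition (5) gives $Q-1\ge\eta/3$. Since $Q$ is decreasing, this point lies below $\lambda_p$. Moreover, $Q_2/(Q-1)\le D\Theta_D$. By (9), $\Psi(y)\le\check\Psi(y^\circ)\le\varepsilon$. Thus $y_\varepsilon\ge y^\circ-D$.

At the same point, $|R_u|\lesssim1/n$ and $|R_u'|\lesssim n^{-2}+D\Theta_D/n$. If $y_\varepsilon\in J$, the interlacing inequality $\lambda_{l+1}\le\check\lambda_l$ gives $\Theta_D\lesssim D^2\Theta$. As for the upper sign, we conclude that $\mathcal K_u\lesssim D^5$.

### 4.2. Adding a row

Now $B=\check X^T\check X$, and (9) gives $y_\varepsilon\ge\check y_\varepsilon$. If $\check y_\varepsilon\ge\sup J$, take $D=1$. Otherwise, let $\check\psi$ be a unit eigenvector of $B$ for $\check\lambda_p$, let $G_+=(B-\check y_\varepsilon)^{-1}$, and put
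$$
D=C\Big(1+(\xi^T\check\psi)^2+\frac{\xi^TG_+^2\xi}{\operatorname{tr}G_+^2}+\xi^TG_+\xi\,\mathbf 1\{\check y_\varepsilon\ge\tfrac12\inf J\}\Big).
$$
The last two terms are omitted if $\check\lambda_p=0$. Each quadratic form has a positive semidefinite matrix of bounded trace, so $D$ has an exponential tail.

We have $\lambda_p\le\check\lambda_p+(\xi^T\check\psi)^2$. This gives $y_\varepsilon-\check y_\varepsilon\le D$ when $\check\lambda_p=0$. When $\check\lambda_p>0$, convexity of the trace of the inverse and the two defining equations give
$$
(y_\varepsilon-\check y_\varepsilon)\operatorname{tr}G_+^2\le\xi^TG_+^2\xi+\frac{n-p}{2y_\varepsilon}-\frac{n-p-1}{2\check y_\varepsilon}.
$$
The last two terms have a nonpositive sum once $y_\varepsilon-\check y_\varepsilon\ge\check y_\varepsilon/(n-p-1)$, and this threshold is $O(1)$. So again $y_\varepsilon-\check y_\varepsilon\le D$.

Suppose that $y_\varepsilon\in J$. If $\check y_\varepsilon<\frac12\inf J$, then $D\gtrsim n\gtrsim\mathcal K_u$. Otherwise, use
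$$
v_l(u)^2=\frac{(\xi^T\psi_l)^2}{\lambda_l},\qquad (X^TX-\check y_\varepsilon)^{-1}\xi=\frac{G_+\xi}{1+\xi^TG_+\xi},
$$
where $\psi_l$ is the $l$th right singular vector. Together with (6), these give, for $a=1,2$,
$$
n\sum_lv_l(u)^2\rho_l^{-a}\lesssim D^a\,\xi^TG_+^a\xi.
$$
Finally, $\lambda_{l+1}\le\check\lambda_l$ and $\lambda_p\le\check\lambda_p+D$ imply $\operatorname{tr}G_+^2\lesssim D^2\Theta$. Hence $\mathcal K_u\lesssim D^5$. This completes the proofs of Lemma 2 and Theorem 3. ∎

## 5. Gaussian tail asymptotics

We now prove Lemma 1. On the ordered chamber, the Gaussian eigenvalue density is proportional to
$$
\prod_{l<l'}(\lambda_l-\lambda_{l'})\prod_l\lambda_l^{(n-p-1)/2}e^{-\lambda_l/2}. \tag{23}
$$

### 5.1. The hazard rate near the edge

Since $n>p$, the density (23) is log-concave. By Prékopa's theorem, so are the density of $\lambda$ and the function $q$, as observed in [4]. Thus $\mathfrak h$ increases outward. The extreme singular values are $1$-Lipschitz in $X$, and $\lambda-\mu=o(n)$ in probability [3]. Gaussian concentration gives the last assertion of (a).

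For the lower bound on $q$, we use a test vector in the bidiagonal model, in the spirit of [21]. By [13], $X$ has the singular values of a $p\times p$ bidiagonal matrix $T$ with independent chi-distributed entries. The degrees of freedom are $n,n-1,\dots$ on the diagonal and $p-1,p-2,\dots$ above it.

Let $\kappa\ge n^{-2/3}$ be small, and put $\ell=\lceil\kappa^{-1/2}\rceil$. Let $v$ be the unit vector with $v_k\propto(\pm1)^k\sin(\pi k/(\ell+1))$ for $k\le\ell$, and $v_k=0$ otherwise. Change the law of $T$ by multiplying its first $\ell$ diagonal entries by $1\pm A\kappa$, where $A$ is a large constant and $A\kappa\le1/2$. Under the new law,
$$
E\|Tv\|^2=\big((1\pm A\kappa)\sqrt n\pm\sqrt p\big)^2+O(n\ell^{-2}+\ell),\qquad\operatorname{Var}\|Tv\|^2\lesssim n/\ell.
$$
Both the error term and the standard deviation are $O(n\kappa)$, uniformly in $A$. For large $A$ and sufficiently small $\kappa$, the variable $\|Tv\|^2$, and hence $\lambda$, lies beyond $\mu\pm n\kappa$ with probability at least $1/2$.

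The relative entropy of the new law is $O(\ell n\kappa^2)=O(n\kappa^{3/2})$. The entropy inequality therefore gives $q(\mu\pm n\kappa)\ge e^{-Cn\kappa^{3/2}}$. Since $-\log q$ is convex and nonnegative,
$$
\mathfrak h(y)\le\frac{-\log q(y\pm n\vartheta(y)^2)}{n\vartheta(y)^2}\lesssim\vartheta(y).
$$
This proves (a).

### 5.2. Distance from the soft edge

Condition on the other eigenvalues, and let $\Phi^\perp$ and $\Psi^\perp$ be $\Phi$ and $\Psi$ without the term of $\lambda$. By (23), the conditional density of $\lambda$ has logarithmic derivative $\Phi^\perp(y)-\frac12-\frac1{2y}$.

If $|y_\varepsilon-\lambda|>d$, then $\Psi^\perp(\lambda\pm d)>\varepsilon-1/d$. By monotonicity, this bound holds on the whole segment from $\lambda$ to $\lambda\pm d$.

For the lower sign, the term $1/(2y)$ only increases the outward derivative. For the upper sign, it is at most $\Phi^\perp/(n+p-2)$. In either case, the conditional density at $\lambda\pm d$ is at least $ce^{\varepsilon d/2}$ times its value at $\lambda$. A change of variables proves (b).

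### 5.3. Away from the edge

This argument follows [6]. Let $\check\lambda_l$ be the eigenvalues of a Gaussian $(n-1)\times(p-1)$ model, and put
$$
\mathcal D(y)=\prod_l|y-\check\lambda_l|\ \mathbf 1\{y\text{ is beyond every }\check\lambda_l\}.
$$
By (23), the density of $\lambda$ is proportional to $y^{(n-p-1)/2}e^{-y/2}E\mathcal D(y)$. Given $\lambda=y$, the other eigenvalues have the law of the $\check\lambda_l$ weighted by $\mathcal D(y)$.

Let $y\in J$ be at least $\delta n$ beyond $\mu$. The sum $\sum_l\log\max\{|y-\check\lambda_l|,\delta n/2\}$ bounds $\log\mathcal D(y)$ from above, and equals it with probability tending to one. It is an $O(1)$-Lipschitz function of the Gaussian matrix. Gaussian concentration and the Marchenko–Pastur theorem give
$$
\log E\mathcal D(y)=p\int\log|y-t|\,\mathrm{MP}(dt)+o(n),\qquad E\mathcal D(y)^2\le e^{o(n)}(E\mathcal D(y))^2,
$$
where $\mathrm{MP}$ is the Marchenko–Pastur law with support $[\mu_-,\mu_+]$.

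The first relation shows that the logarithm of the density of $\lambda$ equals $-|\int_\mu^yh|+o(n)$, up to an additive constant. By concavity, its derivative is $\mp h+o(1)$, and so $\mathfrak h=h+o(1)$. Monotonicity of $\mathfrak h$ extends this to the rest of $J$, on letting $\delta\to0$.

By the second relation and the Cauchy–Schwarz inequality, events of exponentially small probability remain negligible after weighting. This applies to the event that some $\check\lambda_l$ is $\delta n/2$ beyond $\mu$. It also applies to any fixed deviation of $\sum_l(y-\check\lambda_l)^{-1}$ from $m_1(y)$, by the same truncation and concentration. Hence $I(X)\to0$ conditionally on $\lambda=y$, which proves (c). ∎

## Appendix: Proof of Lemma 3

Choose $c_2>0$ such that $m_1\ge4c_2$ on $[\inf J,\,2\sup J]$. We may take $c_2$ independent of $\varepsilon_0$ and $\delta$.

### A.1. The resolvent trace

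We first show that, for some $k_0=k_0(M',\delta)$ and with probability at least $1-e^{-M'n}$,
$$
\operatorname{tr}G(y)\le m_2(y)+\varepsilon_0+C\sqrt\delta+\frac{k_0}{y-\check\lambda_1}\qquad(y^\circ\le y\le2\sup J). \tag{24}
$$
For $y\le\mu_++3\delta n$, this follows from $\check\Phi(y)\le\frac12+\varepsilon_0$ and $h(y)\lesssim\sqrt\delta$.

For larger $y$, note that $\check X$, after deletion of the altered row, is a submatrix of $X_t$. By interlacing, it suffices to control the eigenvalues of $X_t$, at the cost of increasing $k_0$ by one.

Talagrand's inequality [31], applied to the bounded part of $X_t$ and combined with Gaussian concentration, gives
$$
P\big(|f(X_t)-\operatorname{Med}f(X_t)|>s\big)\le Ce^{-cs^2}
$$
for convex $1$-Lipschitz $f$. We use this twice, as in [18].

First, let $f$ be the Frobenius distance to the set of matrices of operator norm at most $(\mu_++\delta n)^{1/2}$. Its median is zero by Theorem 1, whose proof did not use Lemma 3. Taking $s$ to be a large multiple of $\sqrt n$ shows that at most $k_0-1$ eigenvalues exceed $\mu_++2\delta n$, with the required probability.

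Second, extend $s\mapsto1/(y-s^2)$ linearly beyond $s^2=\mu_++2\delta n$, and sum it over the singular values of $X_t$. The sum is convex and $O_\delta(1/n)$-Lipschitz. By the Marchenko–Pastur theorem, its median is $m_1(y)+o(1)$. So it exceeds $m_1(y)+\delta$ with probability at most $Ce^{-cn^2}$.

Zero eigenvalues add at most $(n-p+1)/y$ to the trace. A finite grid of values of $y/n$ and monotonicity in $y$ now prove (24).

### A.2. The tail of $D$

Since $K=1$, writing $e^{s\xi^TA\xi}$ as a Gaussian average of exponentials of linear forms gives
$$
Ee^{s\xi^TA\xi}\le\det(1-2sA)^{-1/2}\qquad(A\ge0,\ 2s\|A\|<1).
$$
Take $A=A_d$ and $2s=1-2\delta$. By (10), $2s\|A_d\|\le1-\delta$. The second summand of $A_d$ has bounded trace, so it changes the determinant by a bounded factor. For the first summand,
$$
\det\big(1-2s\,d\,G(y^\circ+d)\big)^{-1/2}\le\det\big(1-d\,G(y^\circ+d)\big)^{-1/2}=\exp\Big(\frac12\int_{y^\circ}^{y^\circ+d}\operatorname{tr}G\Big).
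$$

Use Markov's inequality, (24), and the bound $y^\circ-\check\lambda_1\gtrsim1$. Since $(1-m_2)/2=h+m_1/2$, we obtain
$$
P(D>d\mid\check X)\lesssim(1+Cd)^{k_0/2}\exp\Big(-\int_{y^\circ}^{y^\circ+d}\Big(h+\frac{m_1}2-\frac{\varepsilon_0}2-C\sqrt\delta\Big)\Big).
$$
For small $\varepsilon_0$ and $\delta$, the integrand exceeds $h+3c_2/2$. The polynomial factor is then absorbed, and the lemma follows. ∎
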